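\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,slashed}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\sn}{\slashed\partial}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\SN}{\mathcal S^N}
\newcommand{\BN}{\mathcal B^N}
\newcommand{\LCurl}{\operatorname{Curl}_{\Lambda\mathscr A}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of global existence for expanding solutions of the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

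\begin{document}
\maketitle

\begin{abstract}
Had\v zi\'c and Jang proved that the 3-D free boundary Euler-Poisson system, gravitational or electrostatic, has global solutions near the expanding affine motions of a gas of small mass. We give a short self-contained proof of their theorem, in the same norms and for all of their adiabatic indices. The Cauchy invariants turn the Lagrangian equations into a symmetric first order system, which we solve for all time by projecting onto polynomials. Neither a local well-posedness theory nor a separate vorticity estimate is needed. We also show that a nondegeneracy condition on the affine motion, used tacitly in the original proof, is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A polytropic gas which occupies a moving domain $B(t)\subset\R^3$, is surrounded by vacuum, and moves in its own force field obeys the Euler-Poisson system
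\begin{subequations}\label{E:EP}
\begin{alignat}{2}
\pa_t\rho+\operatorname{div}(\rho\mathbf u)&=0&&\quad\text{in }B(t),\\
\rho(\pa_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\nabla\rho^\gamma&=-\rho\nabla\Phi&&\quad\text{in }B(t),\\
\Delta\Phi=4\pi c\rho,\quad\lim_{|x|\to\infty}\Phi&=0&&\quad\text{in }\R^3,\\
\rho=0,\quad\mathcal V_{\pa B(t)}&=\mathbf u\cdot\mathbf n&&\quad\text{on }\pa B(t).
\end{alignat}
\end{subequations}
The unknowns are the density $\rho$, the velocity $\mathbf u$, the potential $\Phi$, and the domain, whose boundary has outer normal $\mathbf n$ and normal speed $\mathcal V_{\pa B(t)}$. The choice $c=1$ describes a star and $c=-1$ a plasma. We work under the physical vacuum condition $\pa_{\mathbf n}\rho^{\gamma-1}<0$ on $\pa B(t)$.

Without the field, \eqref{E:EP} has the expanding affine solutions of Sideris~\cite{Sideris}. Had\v zi\'c and Jang~\cite{HJ} showed that, when the mass is small, nearby data lead to global solutions of the full system. Our purpose is to give a simple proof of this result.

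\begin{theorem}[Main result, informal version]
Let $c=\pm1$, and let $\gamma=1+\frac1n$ with an integer $n\ge2$, or $1<\gamma\le\frac{11}{10}$. Every sufficiently small perturbation of a nondegenerate expanding affine motion of small mass launches a unique global solution of \eqref{E:EP}. Its support grows linearly in time and stays nearly ellipsoidal.
\end{theorem}

The precise statement is Theorem~\ref{T:MAIN}.

\begin{remark}
An affine motion with data $(A_0,A_1)$ is called nondegenerate here if $A_0+tA_1$ is invertible for all $t\ge0$. This condition is absent from the statement in~\cite{HJ}, but it is used in the proof of Lemma~2.1 there. We show in Appendix~\ref{A:NEC} that without it the estimate of the theorem, which is uniform in the mass, is false.
\end{remark}

The proof in~\cite{HJ} has four parts. A local well-posedness theorem is adapted from Jang \& Masmoudi~\cite{JM}. A high-order energy estimate and a vorticity estimate are imported from the stability theory for the Euler equations in~\cite{HJ2}. Finally, the force field is estimated. Parmeshwar, Had\v zi\'c \& Jang~\cite{PHJ} allow more general density profiles and Parmeshwar~\cite{P} treats several stars, both by the same scheme. For the Euler equations see also the local theories of Coutand \& Shkoller~\cite{CS} and Ifrim \& Tataru~\cite{IT}, and the global result of Shkoller \& Sideris~\cite{SS}.

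We use none of these results. The proof rests on three observations.

First, the linearised pressure operator fails to be positive only because of the curl of the velocity, and the Cauchy invariants give this curl explicitly. If we substitute its value and take the stress as an unknown, we get a symmetric first order system in which the vorticity is a source term.

Second, the background enthalpy $w$ is a quadratic polynomial. We measure regularity with Cartesian derivatives and rotations on the whole ball, without cut-offs. The weighted $L^2$ projection onto polynomials is then also orthogonal in the high-order norms, like a Fourier truncation on the torus. One Gronwall inequality for the projected system gives existence and the global bound together.

Third, $w$ is radial and concave. This reduces the tangential estimates of the force field to Minkowski's inequality.

Several ingredients are borrowed. The rescaling and the time weights are those of~\cite{HJ2,HJ}. The rule that a normal derivative costs one power of $w$, and the splitting of the pressure term into gradient, divergence and curl, come from~\cite{JM}. The curl equation is integrated in time in~\cite{CS,JM}, and the history of the Cauchy invariants is told in~\cite{FV}. Solving an enlarged system and then propagating the constraints is a classical device, familiar from general relativity~\cite{FB}. The commutation of derivatives with polynomial projections is known in approximation theory~\cite{LX,Fig}. Differentiating the Newtonian kernel in both variables at once is an idea of Gu \& Lei~\cite{GL}, and the normal derivatives of the field are recovered from its divergence and curl in~\cite{HJ}.

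\medskip\noindent
{\bf Plan of the paper.} Section~\ref{S:FORM} sets up the problem and states the theorem, and Section~\ref{S:PROOF} proves it. Appendix~\ref{A:NORMS} compares our norms with those of~\cite{HJ}. Appendix~\ref{A:NEC} treats the degenerate affine motions.

\section{Formulation and a precise statement of the main theorem}\label{S:FORM}

Throughout, $1<\gamma<\frac53$, $B$ is the open unit ball of $\R^3$, and
\[
\alpha=\frac1{\gamma-1}>\frac32,\qquad \kappa=\frac{3\gamma-3}2\in(0,1),\qquad \lambda=\frac1{1+\alpha},\qquad w(y)=\frac\lambda2(1-|y|^2)\le1 .
\]
We fix an integer $N\ge2\alpha+12$ and matrices $A_0,A_1\in\mathrm{GL}^+(3)$. Unless we say otherwise, the constants in $\lesssim$, $\approx$ and $\cO(\cdot)$ depend only on $\gamma,N,A_0,A_1$. In particular they do not depend on time or on the mass parameter $\delta\in(0,1)$.

\subsection{Bounds for the affine motions, uniformly in $\delta$}

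An affine motion of the Euler equations has flow map $A(t)y$ and density $\delta^\alpha w(y)^\alpha/\det A(t)$, where
\begin{equation}\label{E:A}
\ddot A=\delta(\det A)^{1-\gamma}A^{-\top},\qquad A(0)=A_0,\quad\dot A(0)=A_1 .
\end{equation}
Except in Appendix~\ref{A:NEC} we assume that
\begin{equation}\label{E:ND}
\det(A_0+tA_1)>0\quad\text{for all }t\ge0 .
\end{equation}
Put
\[
\mu=(\det A)^{1/3},\qquad O=\mu^{-1}A,\qquad g=A^\top A,\qquad\Lambda=\mu^2g^{-1},\qquad\tau=\int_0^t\frac{ds}{\mu(s)} .
\]
By \eqref{E:A} the matrix $\Omega=A^\top\dot A-\dot A^\top A$ is constant in time. All error terms will carry the integrable factor
\[
h(t)=(1+t)^{-1-\kappa}+(1+t)^{\kappa-2}.
\]

\begin{lemma}\label{L:A}
For small $\delta$ the solution of \eqref{E:A} is global, the limit $\mu_1=\lim_{t\to\infty}\mu/t$ exists and equals $(\det A_1)^{1/3}+\cO(\delta)$, and
\[
\mu\approx1+t\approx e^{\mu_1\tau},\qquad|O|+|O^{-1}|\lesssim1,\qquad|\dot O|+\Big|\dot AA^{-1}-\frac I{1+t}\Big|\lesssim h .
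\]
\end{lemma}

\begin{proof}
Let $\hat A=A/(1+t)$. The matrices $(A_0+tA_1)/(1+t)$ lie on the closed segment from $A_0$ to $A_1$. By \eqref{E:ND} this segment has a compact neighbourhood in $\mathrm{GL}^+(3)$. As long as $\hat A$ stays there, $|\ddot A|\lesssim\delta(1+t)^{-1-2\kappa}$, and so $|A-A_0-tA_1|\lesssim\delta t$. For small $\delta$ it therefore stays there for ever.

Next, $\pa_t\big((1+t)^2\pa_t\hat A\big)=(1+t)\ddot A=\cO((1+t)^{-\kappa})$, whence $|\pa_t\hat A|\lesssim(1+t)^{-1-\kappa}$. Thus $\hat A$ converges to $A_1+\cO(\delta)$, and $\mu/(1+t)=\mu_1+\cO((1+t)^{-\kappa})$. This gives $\mu_1\tau=\log(1+t)+\cO(1)$. The remaining bounds follow from $O=(\det\hat A)^{-1/3}\hat A$ and $\dot AA^{-1}=(1+t)^{-1}I+(\pa_t\hat A)\hat A^{-1}$.
\end{proof}

\subsection{Lagrangian formulation of the stability problem}

Following~\cite{HJ}, we write the flow map of $\mathbf u$ as $\zeta=A\eta$ with $\eta(t,y)=y+\theta(t,y)$, and label the particles so that $\rho\circ\zeta=\delta^\alpha w^\alpha/\det D\zeta$. Here $(Df)_{ik}=\pa_kf^i$. Let
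\[
F=D\eta,\qquad J=\det F,\qquad T=J^{-1/\alpha}F^{-\top},\qquad V=\pa_\tau\theta=\mu\theta_t .
\]
For a matrix field $\Sigma$ and a map $\xi:B\to\R^3$ define
\[
(\Div\Sigma)_i=w^{-\alpha}\sum_k\pa_k(w^{1+\alpha}\Sigma_{ik}),\qquad
G[\xi](y)=\int_BK(\xi(y)-\xi(z))\,w(z)^\alpha dz,
\]
where $K(x)=x/|x|^3$. Piola's identity gives
\begin{equation}\label{E:PIOLA}
\Div T=(1+\alpha)F^{-\top}\nabla(wJ^{-1/\alpha}).
\end{equation}
Since $\rho^{\gamma-1}\circ\zeta=\delta\mu^{-2\kappa}wJ^{-1/\alpha}$, system \eqref{E:EP} becomes
\begin{equation}\label{E:ZETA}
\zeta_{tt}+\delta\mu^{-2\kappa}A^{-\top}\Div T+c\,\delta^\alpha G[\zeta]=0 .
\end{equation}
By \eqref{E:A} and $\Div I=-y$, this is equivalent to
\begin{equation}\label{E:THETA}
A\theta_{tt}+2\dot A\theta_t+\delta\mu^{-2\kappa}A^{-\top}\big(\theta+\Div(T-I)\big)+c\,\delta^\alpha\mu^{-2}G[O\eta]=0 .
\end{equation}
We prescribe $(\theta,V)=(\theta_0,V_0)$ at $t=0$. A \emph{solution} on $[0,t_1]$ is a map $\theta\in C^2([0,t_1]\times\bar B)$ satisfying \eqref{E:THETA}, with $J>0$ and $\eta(t,\cdot)$ injective on $\bar B$.

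Multiplying \eqref{E:THETA} by $\delta^{-1}\mu^{2\kappa+2}A^{-1}$ gives the equation in the form studied in~\cite{HJ}:
\[
\frac{\mu^{3\gamma-3}}\delta\Big(\theta_{\tau\tau}+\frac{\mu_\tau}\mu\theta_\tau+2O^{-1}O_\tau\theta_\tau\Big)
+\Lambda\Big(\theta+\Div(T-I)+\delta^{\alpha-1}\mu^{3\gamma-4}F^{-\top}\nabla\Psi\Big)=0,
\]
with the potential $\Psi(y)=-c\int_B|O(\eta(y)-\eta(z))|^{-1}w(z)^\alpha dz$.

\subsection{Notation}

{\bf Vector fields.} Let $\sn_{jk}=y_j\pa_k-y_k\pa_j$ be the rotations. A \emph{word} $\Gamma$ is a composition, possibly empty, of the letters $\pa_1,\pa_2,\pa_3,\sn_{12},\sn_{13},\sn_{23}$. Its length is $|\Gamma|$, and $a(\Gamma)$ is the number of its Cartesian letters $\pa_k$. Up to sign, a nonzero commutator $[\sn,\sn']$ is a rotation and a nonzero commutator $[\pa,\sn]$ is a Cartesian letter. This gives the \emph{reordering rule}: permuting the letters of $\Gamma$ changes it by a constant linear combination of shorter words with the same value of $a$.

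\medskip\noindent
{\bf Function spaces.} For $b>0$ let $(f,f')_b=\int_Bw^bf\cdot f'\,dy$, with norm $\|f\|_b$. For matrices the pointwise product is $U:U'=\tr(U^\top U')$. Let $H^m_b\subset H^m_{\rm loc}(B)$ be the Hilbert space with norm
\[
\|f\|_{m,b}^2=\sum_{|\Gamma|\le m}\|\Gamma f\|^2_{b+a(\Gamma)} .
\]
We use
\[
X=H^N_\alpha\ \subset\ Y=H^N_{\alpha+1}\ \subset\ Y'=H^{N-1}_{\alpha+1},
\]
and note that $\|Df\|_{Y'}\le\|f\|_X$.

\subsection{Main result}

We state the theorem in the norms of~\cite{HJ}. Let $X_r=y\cdot\nabla$, and let $\psi\in C^\infty(\bar B;[0,1])$ vanish for $|y|\le\frac14$ and equal $1$ for $|y|\ge\frac34$. We write $\sum^*$ for the sum over the triples
\[
(\cD,a,\chi)=(X_r^a\sn^\beta,\,a,\,\psi),\ \ a+|\beta|\le N,\qquad\text{and}\qquad(\cD,a,\chi)=(\pa^\nu,\,0,\,1-\psi),\ \ |\nu|\le N .
\]
With $\nabla_\eta f=Df\,F^{-1}$, $\operatorname{div}_\eta f=\tr\nabla_\eta f$ and $\LCurl f=(\nabla_\eta f)\Lambda-\Lambda(\nabla_\eta f)^\top$, set
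\begin{align*}
\SN&=\sum\nolimits^*\int_B\chi w^{\alpha+a}\Big(\delta^{-1}\mu^{2\kappa}|\cD V|^2+|\cD\theta|^2+w|\nabla_\eta\cD\theta|^2+w|\operatorname{div}_\eta\cD\theta|^2\Big)dy,\\
\BN&=\sum\nolimits^*\int_B\chi w^{\alpha+a+1}|\LCurl\cD V|^2dy .
\end{align*}

\begin{theorem}\label{T:MAIN}
Let $c=\pm1$, $1<\gamma<\frac53$, and let $A_0,A_1\in\mathrm{GL}^+(3)$ satisfy \eqref{E:ND}. Let $N\ge2\alpha+12$ be an integer, and assume that
\begin{equation}\label{E:W}
\alpha\in\mathbb N\qquad\text{or}\qquad N<3\alpha+3 .
\end{equation}
There are $\varepsilon,\delta^*,C>0$ with the following property. If $0<\delta<\delta^*$ and the data $(\theta_0,V_0)$ satisfy $\varepsilon_0:=\SN(0)+\BN(0)\le\varepsilon$, then \eqref{E:THETA} has a unique global solution, and with $\mu_0=\kappa\mu_1$,
\begin{equation}\label{E:MAIN}
\SN(\tau)+e^{2\mu_0\tau}\BN(\tau)\le C(\varepsilon_0+\delta^{2\alpha-1})\le2C\varepsilon,\qquad\tau\ge0 .
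\end{equation}
\end{theorem}

\begin{remark}[Adiabatic indices]
Theorem~2.4 of~\cite{HJ} takes $N=\lceil2\alpha+12\rceil$ and assumes that $\|X_r^a\sn^\beta w^\alpha\|_{\alpha+a}<\infty$ for $a+|\beta|\le N$. If $\alpha\notin\mathbb N$, then $|X_r^Nw^\alpha|\approx w^{\alpha-N}$ near $\pa B$, so that assumption forces $N<3\alpha+1$. It therefore implies \eqref{E:W}. For this $N$, \eqref{E:W} holds whenever $\alpha\ge10$, that is $\gamma\le\frac{11}{10}$.
\end{remark}

\begin{remark}[Suprema in time]
In~\cite{HJ} the terms of $\SN$ and $\BN$ carry a supremum over $[0,\tau]$. For $\SN$ this only changes $C$. A supremum over $[0,\tau]$ cannot decay, so the decay of $\BN$ has to be read at time $\tau$, as above.
\end{remark}

\begin{remark}[Uniqueness class]
Uniqueness holds among all $C^2$ solutions, with no smallness assumption. This includes the solutions with locally bounded $\SN$. For these, $\theta$ and $\theta_t$ are locally bounded in $W^{4,\infty}(B)$ by Lemmas~\ref{L:PROD} and~\ref{L:NORMS}, and \eqref{E:THETA} then gives $\theta\in C^2$.
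\end{remark}

\section{Energy estimates and proof of the main theorem}\label{S:PROOF}

\subsection{Weighted estimates}

\begin{lemma}[Embeddings and products]\label{L:PROD}
We have $\|f\|_{W^{4,\infty}(B)}\lesssim\|f\|_Y$, and for $m\le N$,
\begin{equation}\label{E:EMB}
\|w^{a(\Gamma)/2}\Gamma f\|_{L^\infty}\lesssim\|f\|_{m,\alpha+1}\qquad\text{if }m-|\Gamma|>\alpha+5 .
\end{equation}
Multiplication is bounded on $Y$ and on $Y'$, and for $|\Gamma|\le N$,
\begin{equation}\label{E:COMM}
\|\Gamma(f_1f_2)-f_1\Gamma f_2\|_{\alpha+1+a(\Gamma)}\lesssim\|f_1\|_Y\|f_2\|_{Y'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\alpha+1$, $\|f\|_{m,b}=1$ and $y\in B$. On the centred ball of radius $\max(|y|,\frac12)$ we have $w\gtrsim w(y)$. The Sobolev embedding $H^2\subset C^0$ on this ball gives
\[
|D^kf(y)|\lesssim w(y)^{-(b+m)/2},\qquad k\le m-2 .
\]
Apply Taylor's formula on the segment from $0$ to $y$, along which $w(sy)\ge w(y)$ and $w(sy)\gtrsim1-s$. For $a\le m-3$ and $0\le\sigma\le a/2$ we obtain
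\[
w(y)^\sigma|D^af(y)|\lesssim1+\int_0^1(1-s)^{m-3-a}(1-s)^{\sigma-(b+m)/2}ds .
\]
This is finite if $m>\alpha+5+2(a-\sigma)$. Since $N>\alpha+13$, the choice $\sigma=0$ gives the $W^{4,\infty}$ bound. The choice $\sigma=a/2$ gives \eqref{E:EMB} for Cartesian words. For a general word, move the Cartesian letters to the left by the reordering rule, and use that a rotation maps $H^m_b$ to $H^{m-1}_b$.

By the Leibniz rule, each of the three product estimates reduces to
\[
\|\Gamma_1f_1\,\Gamma_2f_2\|_{b+a(\Gamma_1)+a(\Gamma_2)}\lesssim\|f_1\|_{m_1,b}\|f_2\|_{m_2,b},
\]
where $|\Gamma_i|\le m_i$ and $(m_1-|\Gamma_1|)+(m_2-|\Gamma_2|)\ge N-1$. As $N-1>2(\alpha+5)$, \eqref{E:EMB} applies to one of the two factors. The other is bounded by the definition of its norm.
\end{proof}

We fix $r_0>0$ so small that $\|D\theta\|_Y\le r_0$ implies $|D\theta|\le\frac14$ and the convergence in $Y$ of the power series in $D\theta$ for $F^{-1}$, $J^{-1}$ and $T$. We may assume that these are Lipschitz functions of $D\theta$ on this ball of $Y$. The number $r_0$ will be decreased once more, in Proposition~\ref{P:FIELD}.

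The next two lemmas use the operators
\[
L^b_kf=w^{-b}\pa_k(w^{b+1}f)=w\pa_kf-\lambda(b+1)y_kf .
\]
Thus $(\Div\Sigma)_i=\sum_kL_k^\alpha\Sigma_{ik}$. For $f\in H^1_b$ and $p\in C^1(\bar B)$,
\begin{equation}\label{E:IBP}
(\pa_kf,p)_{b+1}=-(f,L^b_kp)_b,\qquad(\sn_{jk}f,p)_b=-(f,\sn_{jk}p)_b .
\end{equation}
Indeed, for $\phi=w^{b+1}fp$ both $\pa_k\phi$ and $\phi/w$ are integrable, so cutting off near $\pa B$ shows that $\int_B\pa_k\phi=0$. The second identity is integration by parts on spheres.

Let $\cP_n$ denote the polynomials of degree at most $n$, and $\Pi^b_n$ the orthogonal projection onto $\cP_n$ for $(\cdot,\cdot)_b$. It acts on vectors and matrices entry by entry.

\begin{lemma}[Projections]\label{L:PROJ}
For $n\ge m$, $\Pi^b_n$ is also the orthogonal projection of $H^m_b$ onto $\cP_n$.
\end{lemma}

\begin{proof}
Let $f\in H^m_b$ be orthogonal to $\cP_n$ for $(\cdot,\cdot)_b$. We have $L^b_k\cP_{n-1}\subset\cP_n$ and $\sn_{jk}\cP_n\subset\cP_n$. By \eqref{E:IBP}, $\pa_kf$ is orthogonal to $\cP_{n-1}$ for $(\cdot,\cdot)_{b+1}$, and $\sn_{jk}f$ is orthogonal to $\cP_n$ for $(\cdot,\cdot)_b$. By induction, $\Gamma f$ is orthogonal to $\cP_{n-a(\Gamma)}\supset\Gamma\cP_n$ for $(\cdot,\cdot)_{b+a(\Gamma)}$. Hence $f$ is orthogonal to $\cP_n$ in $H^m_b$.
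\end{proof}

\begin{lemma}[Integration by parts at high order]\label{L:ADJ}
For a polynomial matrix field $\Sigma$ and a polynomial vector field $u$,
\[
|\langle\Div\Sigma,u\rangle_X+\langle\Sigma,Du\rangle_Y|\lesssim\|\Sigma\|_Y\|u\|_X .
\]
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{E:LCOMM}
\pa_jL^b_k=L^{b+1}_k\pa_j-\lambda\sn_{jk}-\lambda(b+1)\delta_{jk},\qquad[\sn_{ij},L^b_k]=\delta_{jk}L^b_i-\delta_{ik}L^b_j .
\end{equation}
The case $j=k$ of the first identity and \eqref{E:IBP} yield
\begin{equation}\label{E:HARDY}
\|L^b_kf\|_b^2=-(f,\pa_kL_k^bf)_{b+1}=\|\pa_kf\|^2_{b+2}+\lambda(b+1)\|f\|^2_{b+1}.
\end{equation}
Let $|\Gamma|\le N$ and $a=a(\Gamma)$. By \eqref{E:LCOMM} and induction on $|\Gamma|$, the operator $\Gamma L^\alpha_k-L^{\alpha+a}_k\Gamma$ is a constant linear combination of
\[
L^{\alpha+a}_j\Gamma'\quad\big(|\Gamma'|<|\Gamma|,\ a(\Gamma')=a\big)\qquad\text{and}\qquad\Gamma''\quad\big(|\Gamma''|\le|\Gamma|,\ a(\Gamma'')=a-1\big).
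\]
Both kinds map $Y$ boundedly to $L^2(w^{\alpha+a})$, the first by \eqref{E:HARDY} and the second by definition. By the reordering rule, $\pa_k\Gamma-\Gamma\pa_k$ maps $X$ boundedly to $L^2(w^{\alpha+a+1})$. Hence, up to errors $\cO(\|\Sigma\|_Y\|u\|_X)$,
\begin{align*}
(\Gamma L^\alpha_k\Sigma_{ik},\Gamma u^i)_{\alpha+a}&=(L_k^{\alpha+a}\Gamma\Sigma_{ik},\Gamma u^i)_{\alpha+a}\\
&=-(\Gamma\Sigma_{ik},\pa_k\Gamma u^i)_{\alpha+a+1}=-(\Gamma\Sigma_{ik},\Gamma\pa_ku^i)_{\alpha+a+1}.
\end{align*}
Now sum over $i$, $k$ and $\Gamma$.
\end{proof}

\subsection{Force field estimates}

\begin{lemma}\label{L:KERNEL}
For $f\in C^1(\bar B)$ let $\displaystyle\mathcal If(y)=\int_B\frac{|f(y)-f(z)|}{|y-z|^3}\,w(z)^\alpha dz$. Then $\|\mathcal If\|_\alpha\lesssim\|Df\|_{\alpha+1}$.
\end{lemma}

\begin{proof}
Let $y_s=y+s(z-y)$ with $0<s<1$. By concavity, $w(y_s)\ge(1-s)w(y)+sw(z)$. For $s\le\frac12$ this gives $w(y)\le2w(y_s)$ and $w(z)^\alpha\le w(z)\le w(y_s)/s$. The case $s\ge\frac12$ is symmetric, so
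\[
w(y)^\alpha w(z)^\alpha\le\frac{2^\alpha\,w(y_s)^{\alpha+1}}{s(1-s)} .
\]
Let $\phi=w^{(\alpha+1)/2}|Df|$, extended by zero outside $B$. Since $|f(y)-f(z)|\le|y-z|\int_0^1|Df(y_s)|ds$,
\[
w(y)^{\alpha/2}\,\mathcal If(y)\lesssim\int_0^1\int_{|x|<2}\frac{\phi(y+sx)}{|x|^2\sqrt{s(1-s)}}\,dx\,ds .
\]
By Minkowski's inequality the $L^2$ norm of the right-hand side is $\lesssim\|\phi\|_{L^2}$.
\end{proof}

If $|D\theta|\le\frac12$, then $|O\eta(y)-O\eta(z)|\approx|y-z|$, so $G[O\eta]$ is continuous and $|G[O\eta]|\lesssim1$. The set of such $\theta\in C^1(\bar B)$ is convex. For any two of its elements, the mean value theorem and Lemma~\ref{L:KERNEL} therefore give
\begin{equation}\label{E:GLIP}
\|G[O\eta]-G[O\eta']\|_\alpha\lesssim\|\mathcal I(\theta-\theta')\|_\alpha\lesssim\|D\theta-D\theta'\|_{\alpha+1}.
\end{equation}

For a matrix $U$ let $\cR(U)=\big(\tr(UO^{-1}),\ UO^{-1}-(UO^{-1})^\top\big)$. Thus $\cR(Du)$ consists of the divergence and the curl of $u$ in the variable $Oy$.

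\begin{lemma}\label{L:DIVCURL}
For $u\in C^\infty(\bar B;\R^3)$,
\[
\|u\|_X\lesssim\|\cR(Du)\|_{Y'}+\sum_{|\Gamma|\le N,\ a(\Gamma)=0}\|\Gamma u\|_\alpha .
\]
\end{lemma}

\begin{proof}
For $U=Du\,O^{-1}$ we have
\[
|U|^2=(\tr U)^2+\tfrac12|U-U^\top|^2+\big[\tr(U^2)-(\tr U)^2\big].
\]
The bracket is a linear combination of $2\times2$ minors of $Du$, with bounded coefficients independent of $y$. For each minor, integration by parts gives
\[
\int_Bw^{b+1}(\pa_ju^i\,\pa_ku^l-\pa_ku^i\,\pa_ju^l)\,dy=\lambda(b+1)\int_Bw^b\,u^i\,\sn_{jk}u^l\,dy .
\]
Hence, for $\alpha\le b\le\alpha+N$,
\begin{equation}\label{E:DC}
\|Du\|_{b+1}\lesssim\|\cR(Du)\|_{b+1}+\|u\|_b+\sum_{j<k}\|\sn_{jk}u\|_b .
\end{equation}
Order the words of length at most $N$ first by the value of $a$ and then by length. We bound their contributions to $\|u\|_X$ by induction. Modulo earlier words, a word with a Cartesian letter has the form $\pa_k\Gamma$. Apply \eqref{E:DC} to $\Gamma u$ with $b=\alpha+a(\Gamma)$. The words $\Gamma$ and $\sn\Gamma$ are earlier, and so are those in $D\Gamma-\Gamma D$. The only other term is $\|\Gamma\cR(Du)\|_{b+1}\le\|\cR(Du)\|_{Y'}$.
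\end{proof}

\begin{proposition}\label{P:FIELD}
Assume \eqref{E:W}. If $r_0$ is small enough, then $\|G[O\eta]\|_X\lesssim1$ for every polynomial $\theta$ with $\|D\theta\|_Y\le r_0$.
\end{proposition}

\begin{proof}
Write $\xi=O\eta$ and $G=G[\xi]$. Note that $\|D\xi\|_Y\lesssim1$.

\smallskip\noindent
{\bf Rotations.} Since $w$ is radial, $G(Ry)=\int_BK(\xi(Ry)-\xi(Rz))w(z)^\alpha dz$ for $R\in\mathrm{SO}(3)$. Each derivative of the integrand in $R$ is bounded by a multiple of $|y-z|^{-2}$, so we may differentiate under the integral. If $a(\Gamma)=0$ and $1\le|\Gamma|\le N$, it follows that $\Gamma G(y)$ is a sum of terms
\[
\int_BD^jK(\xi(y)-\xi(z))\big[\Gamma_1\xi(y)-\Gamma_1\xi(z),\dots,\Gamma_j\xi(y)-\Gamma_j\xi(z)\big]\,w(z)^\alpha dz,
\]
where $a(\Gamma_i)=0$ and $\sum_i|\Gamma_i|=|\Gamma|$. Let $\Gamma_1$ be a longest of these words. For $i\ge2$ we have $N-|\Gamma_i|\ge N/2>\alpha+5$, so $|D\Gamma_i\xi|\lesssim1$ by the reordering rule and \eqref{E:EMB} applied to $D\xi$. As $|D^jK(x)|\lesssim|x|^{-2-j}$, the term is $\cO(\mathcal I(\Gamma_1\xi))$. Lemma~\ref{L:KERNEL} and $|G|\lesssim1$ now give
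\begin{equation}\label{E:TAN}
\|\Gamma G\|_\alpha\lesssim1,\qquad a(\Gamma)=0,\quad|\Gamma|\le N .
\end{equation}

\noindent
{\bf Other derivatives.} We have $G=(K*\varrho)\circ\xi$, where $\varrho\circ\xi=w^\alpha J^{-1}$ and $\varrho=0$ outside $\xi(B)$. The field $K*\varrho$ is a gradient, has divergence $4\pi\varrho$, and is smooth wherever $\varrho$ is. So $G$ is smooth in the open ball, and
\[
\cR(DG\,F^{-1})=(4\pi w^\alpha J^{-1},0).
\]
Moreover $w^\alpha\in Y'$. This is clear if $\alpha\in\mathbb N$. Otherwise it follows from $|\Gamma w^\alpha|\lesssim w^{\alpha-a(\Gamma)}$ and $a(\Gamma)\le N-1<3\alpha+2$.

To work with finite norms, let $f_s(y)=f(sy)$ for $\frac12<s<1$. Since $\Gamma f_s=s^{a(\Gamma)}(\Gamma f)_s$ and $w(y)\le w(sy)$, we have $\|\Gamma f_s\|_b\lesssim\|\Gamma f\|_b$ uniformly in $s$. The field $G_s$ is smooth on $\bar B$ and
\[
\cR(DG_s)=\big(4\pi s\,(w^\alpha J^{-1})_s,\,0\big)+\cR\big(DG_s\,(I-F^{-1})_s\big).
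\]
By Lemmas~\ref{L:PROD} and~\ref{L:DIVCURL} and \eqref{E:TAN}, $\|G_s\|_X\lesssim1+r_0\|G_s\|_X$. For small $r_0$ we absorb the last term, and let $s\to1$ using Fatou's lemma.
\end{proof}

\subsection{The vorticity and a symmetric system}

Let $M=F_tF^{-1}$. Since $D\zeta=AF$ and $D\zeta_t=(\dot A+AM)F$, the matrix
\[
\omega=D\zeta^\top D\zeta_t-D\zeta_t^\top D\zeta
\]
satisfies
\begin{equation}\label{E:OMEGA}
F^{-\top}\omega F^{-1}-\Omega=gM-M^\top g=\mu\,\Lambda^{-1}(\LCurl V)\Lambda^{-1}.
\end{equation}
Its initial value $\omega_0$ is determined by the data.

\begin{lemma}[Cauchy invariants]\label{L:CAUCHY}
Suppose that $\zeta\in C^2$ solves \eqref{E:ZETA} with a right-hand side $f$, where $f$ and $Df$ are continuous. Then $\omega_t=D\zeta^\top Df-Df^\top D\zeta$. In particular, $\omega=\omega_0$ for a solution of \eqref{E:ZETA}.
\end{lemma}

\begin{proof}
The field $D\zeta^\top A^{-\top}\Div T=F^\top\Div T$ is a gradient by \eqref{E:PIOLA}. So are $D\zeta^\top G[\zeta]$ and $D\zeta_t^\top\zeta_t$. Hence $\pa_t(D\zeta^\top\zeta_t)-D\zeta^\top f$ is a gradient. Apply the operator $u\mapsto Du-Du^\top$ in the sense of distributions. It annihilates gradients and sends $D\zeta^\top u$ to $D\zeta^\top Du-Du^\top D\zeta$.
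\end{proof}

Define a linear map $\HH=\HH(O,F)$ on matrices by
\[
\HH U=\Big(gUF^{-1}g^{-1}+\frac1\alpha\tr(UF^{-1})I\Big)T .
\]
With $\hat U=OUF^{-1}O^{-1}$ we have
\[
\HH U:U'=J^{-1/\alpha}\Big(\hat U:\hat U'+\frac1\alpha\tr\hat U\,\tr\hat U'\Big).
\]
So $\HH$ is symmetric, and it is uniformly bounded and positive definite when $|D\theta|\le\frac12$. Differentiating the definition of $T$ gives $T_t=-(M^\top+\frac1\alpha(\tr M)I)T$. By \eqref{E:OMEGA}, whether or not $\theta$ is a solution,
\begin{equation}\label{E:T}
T_t+\HH D\theta_t=(gM-M^\top g)g^{-1}T=(F^{-\top}\omega F^{-1}-\Omega)g^{-1}T .
\end{equation}

We now replace $\omega$ by $\omega_0$, and $T-I$ by an independent unknown $\Sigma$. Put $W=F^{-\top}\omega_0F^{-1}-\Omega$ and
\[
P=\delta^{1/2}\mu^{-\kappa}A^{-1},\qquad Q=\dot AA^{-1}-\kappa\frac{\dot\mu}\mu I,\qquad q=-c\,\delta^{\alpha-1/2}\mu^{\kappa-2},
\]
and consider the system
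\begin{subequations}\label{E:SYS}
\begin{align}
\theta_t&=Pv,\label{E:SYS1}\\
v_t+Qv+P^\top(\theta+\Div\Sigma)&=q\,G[O\eta],\label{E:SYS2}\\
\Sigma_t+\HH D\theta_t&=Wg^{-1}T .\label{E:SYS3}
\end{align}
\end{subequations}
Here $\HH$, $W$ and $T$ are still computed from $F=I+D\theta$. The first equation says that $v=\delta^{-1/2}\mu^\kappa OV$. The second is then \eqref{E:THETA} with $\Sigma$ in place of $T-I$. By Lemma~\ref{L:CAUCHY} and \eqref{E:T}, every solution of \eqref{E:THETA} solves \eqref{E:SYS} with $\Sigma=T-I$. Since $\dot\mu/\mu=\frac13\tr(\dot AA^{-1})$, Lemma~\ref{L:A} gives
\begin{equation}\label{E:COEF}
|P|+|g^{-1}|+|\dot O|\lesssim h,\qquad|q|\lesssim\delta^{\alpha-1/2}h,\qquad Q=\frac{1-\kappa}{1+t}I+\cO(h).
\end{equation}

The energy density for \eqref{E:SYS3} is the following function of two matrices:
\[
e(\sigma,p)=\HH^{-1}\sigma:\sigma+|\sigma+\HH p|^2\approx|\sigma|^2+|p|^2 .
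\]
If $\sigma_t+\HH p_t=r$, then $\HH^{-1}\sigma:\sigma_t=\HH^{-1}\sigma:r-\sigma:p_t$ and $(\sigma+\HH p)_t=r+\HH_tp$. Hence $e=e(\sigma,p)$ satisfies, pointwise,
\begin{equation}\label{E:POINT}
|e_t+2\sigma:p_t|\lesssim|\HH_t|\,e+|r|\sqrt e .
\end{equation}

The next lemma shows that \eqref{E:SYS} has no spurious solutions.

\begin{lemma}[Propagation of the constraint]\label{L:CONSTRAINT}
Let $(\theta,v,\Sigma)$ solve \eqref{E:SYS} on $[0,t_1]$, with $|D\theta|\le\frac12$, $\theta\in C^2([0,t_1]\times\bar B)$ and $D\theta,\Sigma\in C^1([0,t_1];C^2(\bar B))$. If $\Sigma=T-I$ and $\omega=\omega_0$ at $t=0$, then the same holds on $[0,t_1]$. In particular $\theta$ solves \eqref{E:THETA}.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\delta$, $t_1$ and the solution. Let
\[
S=\Sigma-T+I,\qquad R=A^{-\top}\Div S,\qquad\Xi=D\zeta^{-\top}(\omega-\omega_0)D\zeta^{-1},\qquad U=DR\,D\zeta^{-1}.
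\]
Subtracting \eqref{E:T} from \eqref{E:SYS3} gives $A^{-\top}S_t=-J^{-1/\alpha}\Xi\,D\zeta^{-\top}$. By \eqref{E:SYS1}--\eqref{E:SYS2}, $\zeta$ solves \eqref{E:ZETA} with right-hand side $-\delta\mu^{-2\kappa}R$. These two facts and Lemma~\ref{L:CAUCHY} give
\[
R_t=-\Div\big(J^{-1/\alpha}\Xi\,D\zeta^{-\top}\big)+\cO(|R|),\qquad\Xi_t=-\delta\mu^{-2\kappa}(U-U^\top)+\cO(|\Xi|).
\]
Consider
\[
E=\|R\|_\alpha^2+\frac{\mu^{2\kappa}}{2\delta}\int_Bw^{\alpha+1}J^{-1/\alpha}|\Xi|^2dy .
\]
By \eqref{E:IBP}, the derivative of the first term is $2(J^{-1/\alpha}\Xi,U)_{\alpha+1}+\cO(E)$. Since $\Xi$ is antisymmetric, the derivative of the second is $-2(J^{-1/\alpha}\Xi,U)_{\alpha+1}+\cO(E)$. Thus $\dot E\lesssim E$ and $E(0)=0$. It follows that $\Xi=0$, hence $S_t=0$ and $S=0$.
\end{proof}

\subsection{Proof of the main theorem}

{\bf Step 1. The data.} Let $v_0$ and $\Sigma_0$ be the initial values of $\delta^{-1/2}\mu^\kappa OV$ and $T-I$. By Lemma~\ref{L:NORMS}(a), $\|\theta_0\|_X^2\lesssim\varepsilon_0$, so $|D\theta_0|\le\frac12$ when $\varepsilon$ is small. Parts (b) and (c) of that lemma, Lemma~\ref{L:PROD} and \eqref{E:OMEGA} then give
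\[
\|v_0\|_X^2+\|\theta_0\|_X^2+\|D\theta_0\|_Y^2+\|\Sigma_0\|_Y^2+\|\omega_0-\Omega\|_Y^2\lesssim\varepsilon_0 .
\]
Since $W=F^{-\top}(\omega_0-\Omega)F^{-1}+(F^{-\top}\Omega F^{-1}-\Omega)$, it follows that
\begin{equation}\label{E:WB}
\|W\|_Y\lesssim\sqrt{\varepsilon_0}+\|D\theta\|_Y\qquad\text{whenever }\|D\theta\|_Y\le r_0 .
\end{equation}

\medskip\noindent
{\bf Step 2. Global polynomial approximations.} Let $n>N$, $\Pi=\Pi^\alpha_n$ and $\Pi'=\Pi^{\alpha+1}_{n-1}$. No constant below depends on $n$. We keep \eqref{E:SYS1} and \eqref{E:SYS3}, and replace \eqref{E:SYS2} by
\begin{equation}\label{E:GAL}
v_t+Qv+P^\top(\theta+\Div\Pi'\Sigma)=q\,\Pi G[O\eta].
\end{equation}
Since $\Div$ maps $\cP_{n-1}$ to $\cP_n$, this is an ordinary differential equation for $(\theta,v,\Sigma)$ in the Banach space $\cP_n\times\cP_n\times Y$. We consider it in the region
\begin{equation}\label{E:BOOT}
\|D\theta\|_Y<r_0,\qquad\|v\|_X<1 .
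\end{equation}
There its vector field is continuous in $t$ and Lipschitz on bounded sets, by Lemma~\ref{L:PROD} and \eqref{E:GLIP}. We take the data $(\Pi\theta_0,\Pi v_0,\Sigma_0)$ and use the energy
\begin{align*}
\cE&=\|v\|_X^2+\|\theta\|_X^2+\sum_{|\Gamma|\le N}\int_Bw^{\alpha+1+a(\Gamma)}e(\Gamma\Sigma,\Gamma D\theta)\,dy\\
&\approx\|v\|_X^2+\|\theta\|_X^2+\|\Sigma\|_Y^2+\|D\theta\|_Y^2 .
\end{align*}
The proof of Lemma~\ref{L:PROJ}, applied to $\theta_0-\Pi\theta_0$, shows that $D\Pi\theta_0=\Pi'D\theta_0$. By that lemma and Step~1, the data satisfy \eqref{E:BOOT} and $\cE(0)\lesssim\varepsilon_0$.

Take the inner product of \eqref{E:GAL} with $v$ in $X$, and use $Pv=\theta_t$. By \eqref{E:COEF}, $\kappa<1$, Lemma~\ref{L:PROJ} and Proposition~\ref{P:FIELD},
\[
\frac d{dt}\big(\|v\|_X^2+\|\theta\|_X^2\big)\le-2\langle\Div\Pi'\Sigma,\theta_t\rangle_X+Ch\,(\cE+\delta^{2\alpha-1}).
\]
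We have $\|\theta_t\|_X\lesssim h\|v\|_X$ and $D\theta_t\in\cP_{n-1}$. Lemmas~\ref{L:ADJ} and~\ref{L:PROJ} therefore give
\begin{equation}\label{E:TOP}
-2\langle\Div\Pi'\Sigma,\theta_t\rangle_X=2\langle\Pi'\Sigma,D\theta_t\rangle_Y+\cO(h\cE)=2\langle\Sigma,D\theta_t\rangle_Y+\cO(h\cE).
\end{equation}
Next apply a word $\Gamma$, $|\Gamma|\le N$, to \eqref{E:SYS3}:
\[
(\Gamma\Sigma)_t+\HH(\Gamma D\theta)_t=r_\Gamma:=\Gamma(Wg^{-1}T)-[\Gamma,\HH]D\theta_t .
\]
We have $\|\HH\|_Y\lesssim1$ and $\|D\theta_t\|_{Y'}\lesssim h\|v\|_X$. So Lemma~\ref{L:PROD} and \eqref{E:COEF}, \eqref{E:WB}, \eqref{E:BOOT} give
\[
\|r_\Gamma\|_{\alpha+1+a(\Gamma)}\lesssim h\,(\sqrt{\varepsilon_0}+\sqrt{\cE}),\qquad|\HH_t|\lesssim|\dot O|+|D\theta_t|\lesssim h .
\]
By \eqref{E:POINT}, the derivative of the sum over $\Gamma$ in $\cE$ is $-2\langle\Sigma,D\theta_t\rangle_Y+\cO(h(\cE+\varepsilon_0))$. Its main term cancels that of \eqref{E:TOP}, and we are left with
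\[
\dot\cE\lesssim h\,(\cE+\varepsilon_0+\delta^{2\alpha-1}).
\]
As $h$ is integrable, Gronwall's inequality yields
\begin{equation}\label{E:BOUND}
\|v\|_X^2+\|\theta\|_X^2+\|\Sigma\|_Y^2+\|D\theta\|_Y^2\lesssim\varepsilon_0+\delta^{2\alpha-1}.
\end{equation}
Choose $\varepsilon$ small, and then $\delta^*$ so small that Lemma~\ref{L:A} applies and $(\delta^*)^{2\alpha-1}\le\varepsilon$. Then \eqref{E:BOUND} improves both bounds in \eqref{E:BOOT} by a factor $2$. So the approximation exists and satisfies \eqref{E:BOUND} for all $t\ge0$.

\medskip\noindent
{\bf Step 3. Passage to the limit.} Call the approximations $(\theta_n,v_n,\Sigma_n)$. By Lemma~\ref{L:PROD} they are bounded in $W^{4,\infty}(B)$. So are $\Pi'\Sigma_n$ and $\Pi G[O\eta_n]$, by Lemma~\ref{L:PROJ} and Proposition~\ref{P:FIELD}. The equations then bound the time derivatives in $L^\infty$. By interpolation and the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,t_1];C^3(\bar B))$ for every $t_1$. The limit $(\theta,v,\Sigma)$ satisfies \eqref{E:BOUND} by weak lower semicontinuity.

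Polynomials are dense in $L^2(w^b)$, so $\Pi^b_n$ converges strongly to the identity there. With \eqref{E:GLIP}, we get $\Pi'\Sigma_n\to\Sigma$ in $L^2(w^{\alpha+1})$ and $\Pi G[O\eta_n]\to G[O\eta]$ in $L^2(w^\alpha)$, at each time and boundedly. Hence the limit has the data $(\theta_0,v_0,\Sigma_0)$ and solves \eqref{E:SYS} in the sense of distributions. The equations show that $\theta_t$, $\Sigma_t$ and $v_t$ are continuous in time with values in $C^3(\bar B)$, $C^2(\bar B)$ and $C^0(\bar B)$ respectively. So Lemma~\ref{L:CONSTRAINT} applies: $\theta$ is a global solution of \eqref{E:THETA}, and $\omega=\omega_0$.

By Lemma~\ref{L:NORMS}(b) and \eqref{E:BOUND}, $\SN\lesssim\varepsilon_0+\delta^{2\alpha-1}$. By \eqref{E:OMEGA}, $\LCurl V=\mu^{-1}\Lambda W\Lambda$. Lemma~\ref{L:NORMS}(c) and \eqref{E:WB} thus give
\[
\BN\lesssim\mu^{-2}\|W\|_Y^2+\delta\mu^{-2\kappa}\|v\|_X^2\lesssim\mu^{-2\kappa}(\varepsilon_0+\delta^{2\alpha-1}).
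\]
Since $\mu^{2\kappa}\approx e^{2\mu_0\tau}$, this proves \eqref{E:MAIN}.

\medskip\noindent
{\bf Step 4. Uniqueness.} Let $\theta'$ be another solution with the same data. We have $|D\theta|\le\frac14$. By continuity it is enough to prove that $\theta'=\theta$ on any interval $[0,t_1]$ on which $|D\theta'|\le\frac12$. Constants may now depend on $t_1$, $\delta$ and the two solutions.

Both solutions satisfy \eqref{E:SYS} with the same $\omega_0$, and with $\Sigma=T-I$ and $\Sigma'=T'-I$. The differences $\sigma=\Sigma-\Sigma'$ and $p=D\theta-D\theta'$ obey
\[
\sigma_t+\HH p_t=(\HH'-\HH)D\theta'_t+Wg^{-1}T-W'g^{-1}T'=\cO(|p|).
\]
Let $E=\|v-v'\|_\alpha^2+\|\theta-\theta'\|_\alpha^2+\int_Bw^{\alpha+1}e(\sigma,p)\,dy$. By \eqref{E:IBP} and \eqref{E:GLIP}, the derivative of the first two terms is $2(\sigma,p_t)_{\alpha+1}+\cO(E)$. By \eqref{E:POINT}, the derivative of the third is $-2(\sigma,p_t)_{\alpha+1}+\cO(E)$. So $\dot E\lesssim E$ and $E(0)=0$, which gives $\theta'=\theta$. Theorem~\ref{T:MAIN} is proved. \qed

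\appendix

\section{Comparison of the norms}\label{A:NORMS}

\begin{lemma}\label{L:NORMS}
\begin{enumerate}
\item[\rm(a)] For $b\in\{\alpha,\alpha+1\}$, $\ \sum^*\int_B\chi w^{b+a}|\cD f|^2dy\approx\|f\|_{N,b}^2$.
\item[\rm(b)] If $|D\theta|\le\frac12$, then $\SN\approx\delta^{-1}\mu^{2\kappa}\|V\|_X^2+\|\theta\|_X^2+\|D\theta\|_Y^2$.
\item[\rm(c)] If $\|D\theta\|_Y\le r_0$, then $\BN+\|V\|_X^2\approx\|\LCurl V\|_Y^2+\|V\|_X^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $X_r^a\sn^\beta$ is a combination, with polynomial coefficients, of words with $a(\Gamma)\le a$ and $|\Gamma|\le a+|\beta|$. Conversely, $\pa_i=|y|^{-2}(y_iX_r+\sum_jy_j\sn_{ji})$, and $X_r$ commutes with rotations. So on the support of $\psi$ a word $\Gamma$ is a combination, with bounded coefficients, of the operators $X_r^a\sn^\beta$ with $a\le a(\Gamma)$ and $a+|\beta|\le|\Gamma|$. On the support of $1-\psi$ we have $w\approx1$ and $\sum_{|\Gamma|\le N}|\Gamma f|^2\approx\sum_{|\nu|\le N}|\pa^\nu f|^2$. Since $w\le1$, (a) follows.

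(b) We have $|\operatorname{div}_\eta f|\lesssim|\nabla_\eta f|\approx|Df|$. Since $[\pa_k,X_r]=\pa_k$, the commutator $[\pa_k,\cD]$ is a constant combination of operators $\cD'\pa_j$, where $\cD'$ has lower order than $\cD$, the same cut-off, and $a'\le a$. By induction on the order, replacing $D\cD\theta$ by $\cD D\theta$ gives an equivalent sum. Now apply (a).

(c) Write $\LCurl V=\mathbb L\,DV$, where the coefficients of $\mathbb L$ are entries of $\pm F^{-1}\Lambda$. Then $\|\mathbb L\|_Y\lesssim1$ and
\[
\cD\LCurl V-\LCurl\cD V=[\cD,\mathbb L]DV+\mathbb L[\cD,D]V .
\]
Expand in words as in (a). By \eqref{E:COMM} for the first term, and by the form of $[\cD,D]$ for the second, the norm of the right-hand side in $L^2(\chi w^{\alpha+a+1})$ is $\lesssim\|DV\|_{Y'}\le\|V\|_X$. Now apply (a).
\end{proof}

\section{Necessity of the nondegeneracy condition}\label{A:NEC}

Condition \eqref{E:ND} does not follow from $A_0,A_1\in\mathrm{GL}^+(3)$, as the example $A_0=I$, $A_1=\operatorname{diag}(-1,-1,1)$ shows. The constants in~\cite{HJ} are independent of $\delta$ (see Remark~2.6 there), as are ours. Such an estimate is possible only under \eqref{E:ND}.

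\begin{proposition}
Let $1<\gamma<\frac53$, and let $A_0,A_1\in\mathrm{GL}^+(3)$ violate \eqref{E:ND}. Then there are no $\varepsilon,\delta^*,C>0$ such that, for all $\delta<\delta^*$, all data with $\SN(0)+\BN(0)\le\varepsilon$ launch a global solution with $\SN\le C\varepsilon$.
\end{proposition}

\begin{proof}
Suppose that such constants exist. In this proof all constants may depend on them. Let $L=A_0+tA_1$, and let $t_*$ be the first positive zero of $\det L$. Take $\theta_0=0$ and $V_0=\delta^{1/2}\mu(0)\,\mathbf e$, with a constant vector $\mathbf e$. If $|\mathbf e|$ is small, these data are admissible for every $\delta$.

Let a bar denote the average over $B$ with weight $w^\alpha$. The average of $\Div T$ vanishes by \eqref{E:IBP}, and that of $G[\zeta]$ vanishes because $K$ is odd. By \eqref{E:ZETA}, $\bar\zeta=A\bar\theta$ is linear in $t$, so $\bar\theta=\delta^{1/2}\,tA^{-1}A_0\mathbf e$. Since $\delta^{-1}\mu^{2\kappa}|\bar V|^2\lesssim\SN\lesssim1$, choosing $\mathbf e$ along the three axes gives
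\[
\mu^{1+\kappa}\,\big|\pa_t(tA^{-1}A_0)\big|\lesssim1 .
\]
As $\delta\to0$, $A\to L$ in $C^1$ on compact subsets of $[0,t_*)$, and $\pa_t(tL^{-1}A_0)=(L^{-1}A_0)^2$. Therefore, for $t<t_*$,
\[
1\gtrsim(\det L)^{\frac{1+\kappa}3}\,\big|(L^{-1}A_0)^2\big|\ge(\det L)^{\frac{1+\kappa}3}\,\det(L^{-1}A_0)^{\frac23}\approx(\det L)^{\frac{\kappa-1}3}.
\]
Because $\kappa<1$, the right-hand side is unbounded as $t\to t_*$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} Coutand, D., Shkoller, S. Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum. {\em Arch. Ration. Mech. Anal.} {\bf 206} (2012), 515--616.

\bibitem{Fig} Figueroa, L. E. Orthogonal polynomial projection error measured in Sobolev norms in the unit ball. {\em J. Approx. Theory} {\bf 220} (2017). arXiv:1607.00930.

\bibitem{FB} Four\`es-Bruhat, Y. Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires. {\em Acta Math.} {\bf 88} (1952), 141--225.

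\bibitem{FV} Frisch, U., Villone, B. Cauchy's almost forgotten Lagrangian formulation of the Euler equation for 3D incompressible flow. {\em Eur. Phys. J. H} {\bf 39} (2014), 325--351.

\bibitem{GL} Gu, X., Lei, Z. Local well-posedness of the three dimensional compressible Euler-Poisson equations with physical vacuum. {\em J. Math. Pures Appl.} {\bf 105} (2016), 662--723.

\bibitem{HJ2} Had\v zi\'c, M., Jang, J. Expanding large global solutions of the equations of compressible fluid mechanics. {\em Invent. Math.} {\bf 214} (2018). arXiv:1610.01666.

\bibitem{HJ} Had\v zi\'c, M., Jang, J. A class of global solutions to the Euler-Poisson system. {\em Comm. Math. Phys.} {\bf 370} (2019). arXiv:1712.00124. Statements and numbering are quoted from the arXiv version of December 2017.

\bibitem{IT} Ifrim, M., Tataru, D. The compressible Euler equations in a physical vacuum: a comprehensive Eulerian approach. arXiv:2007.05668.

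\bibitem{JM} Jang, J., Masmoudi, N. Well-posedness of compressible Euler equations in a physical vacuum. {\em Comm. Pure Appl. Math.} {\bf 68} (2015), 61--111.

\bibitem{LX} Li, H., Xu, Y. Spectral approximation on the unit ball. {\em SIAM J. Numer. Anal.} {\bf 52} (2014), 2647--2675.

\bibitem{P} Parmeshwar, S. Global existence for the $N$ body Euler-Poisson system. {\em Arch. Ration. Mech. Anal.} {\bf 244} (2022). arXiv:1910.08600.

\bibitem{PHJ} Parmeshwar, S., Had\v zi\'c, M., Jang, J. Global expanding solutions of compressible Euler equations with small initial densities. {\em Quart. Appl. Math.} {\bf 79} (2021). arXiv:1904.01122.

\bibitem{SS} Shkoller, S., Sideris, T. C. Global existence of near-affine solutions to the compressible Euler equations. {\em Arch. Ration. Mech. Anal.} {\bf 234} (2019). arXiv:1710.08368.

\bibitem{Sideris} Sideris, T. C. Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum. {\em Arch. Ration. Mech. Anal.} {\bf 225} (2017), 141--176.

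\end{thebibliography}
\end{document}
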